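\documentclass[aps,prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Bosons with a Pure $N$-Body Repulsion in Free Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how to obtain a pure $N$-body repulsion, for any $N$ and in any dimension, in a continuum Bose gas whose atoms interact only in pairs. Coherent coupling of $\lceil N/2\rceil$ internal states is sufficient. Two states suffice for every $N$ if their detuning is weakly modulated in space. The method sets the mean-field response of the gapped internal modes against their zero-point energy. Cancelling the lower-order forces is then a Gaussian quadrature problem, whose remainder is always repulsive and keeps the gas stable at all densities. We prove that the ground-state energy converges to this remainder at weak coupling, and that with uniform detunings the cancellation can be made exact in a box. The two-state gas can also approximate a prescribed convex equation of state up to an overall factor.
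\end{abstract}

\maketitle

Feshbach resonances allow the two-body coupling constant $g_2$ of an ultracold gas to be set at will \cite{Chin}. The constants $g_3,g_4,\dots$ of the effective multibody forces normally follow passively and are negligible in the dilute regime. Control over them would give access to new phases. A three-body repulsion stabilizes dilute droplets \cite{Bulgac} and selects the Pfaffian state in the lowest Landau level \cite{Greiter}. More generally, a pure $N$-body contact repulsion is the parent Hamiltonian of the Read-Rezayi state with clusters of $N-1$ particles \cite{ReadRezayi}.

Petrov showed that two coupled internal states give $g_2=0$ and $g_3>0$ in free space, and proposed the case $g_2=g_3=0$ with finite $g_4$ as a problem for future work \cite{Petrov}. He then obtained this case on a lattice and outlined an $N$-body version with $N-1$ internal states \cite{PetrovLattice}. That scheme relies on the discrete spectrum of a single site. Three- and four-body couplings have also been observed between momentum states in a cavity \cite{Luo}.

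In the continuum, later work has concentrated on $g_3$. The three-body repulsion of a Rabi-coupled gas is a term of its Lee-Huang-Yang (LHY) energy \cite{Cappellaro,Lavoine}, whereas the mean-field response of the spin gives a three-body attraction \cite{Hammond,Eid}. Both types of term have been derived in few-body perturbation theory \cite{Pricoupenko,Tiengo}, and competing mean-field and LHY energies can produce liquid-gas transitions \cite{Gu,He}. To our knowledge, no scheme gives a pure repulsion with $N\geq4$ in free space.

In this Letter we construct one for every $N$. Mean-field theory alone cannot do this. Its energy per particle is a minimum of linear functions of the density and is therefore concave, so its first nonzero multibody constant is attractive. Our starting observation is that the mean-field and LHY energies of a gapped mode are built from the same elementary function of the density, with opposite signs. The LHY energy is an integral of this function over a positive measure, while each detuning contributes a single point with an adjustable position and weight. We choose these points to form a Gaussian quadrature of the measure. This cancels the low-order terms and fixes the sign of what remains.

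Consider bosons with $K$ internal states $\sigma$ in $d$ dimensions, in units where $\hbar$ and the mass equal 1. The Rabi couplings, or interlayer tunnelings, form a real symmetric matrix $h$ with nonpositive off-diagonal elements that connect all states. Its ground state $|0\rangle$ has positive components, and we set its energy to zero. The other real orthonormal eigenstates $|a\rangle$, $a=1,\dots,K-1$, have energies $\Omega_a>0$. Define diagonal matrices $s_a$ with elements $\langle\sigma|a\rangle/\langle\sigma|0\rangle$, so that
\begin{equation}\label{sa}
s_a|0\rangle=|a\rangle,\qquad \langle0|s_a|0\rangle=0 .
\end{equation}
Our Hamiltonian is
\begin{align}\label{Ham}
H={}&\sum_i\Big[\frac{p_i^2}{2}+h_i-\sqrt\epsilon\sum_a\delta_a({\bf r}_i)s_{a,i}+\epsilon\kappa\Big]\nonumber\\
&+\sum_{i<j}v({\bf r}_i-{\bf r}_j)\Big[\epsilon\sum_a\gamma_as_{a,i}s_{a,j}+\epsilon^2\gamma_0\Big],
\end{align}
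where $\epsilon$ is small and $\gamma_a\geq0$. Since the $s_a$ are diagonal, the second line is an ordinary density-density interaction and the $\delta_a$ are ordinary detunings. We take $v=u*u$, where $u\geq0$ is smooth, radial, of finite range $b$, and has unit integral. The Fourier transform of $v$ then obeys $0\leq\tilde v(k)\leq\tilde v(0)=1$.

Each $\delta_a$ is a finite sum of harmonics $\propto\cos({\bf q}_j\cdot{\bf r})$ with distinct $|{\bf q}_j|$. A uniform detuning has $q_j=0$. With $A_a(k)=\Omega_a+k^2/2$, a harmonic $j$ that belongs to branch $a$ and has mean square $D_j$ is described by
\begin{equation}\label{nodes}
A_j=A_a(q_j),\quad x_j=\frac{2\gamma_a\tilde v(q_j)}{A_j},\quad \lambda_j=\frac{D_jx_j^2}{A_j}.
\end{equation}
The constant $\kappa=\sum_jD_j/A_j$ removes the leading one-body shift.

At density $n=\rho/\epsilon$, Bogoliubov theory gives the energy density
\begin{align}\label{F}
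F(\rho)={}&\frac{\gamma_0\rho^2}{2}+\sum_j\frac{D_j}{A_j}\frac{x_j\rho^2}{1+\rho x_j}\nonumber\\
&+\frac12\sum_a\int_{k,\omega}\left[\ln(1+\rho y_a)-\rho y_a\right],
\end{align}
where $y_a=2\gamma_a\tilde v(k)A_a(k)/[\omega^2+A_a^2(k)]$ and $\int_{k,\omega}=\int d^dk\,d\omega/(2\pi)^{d+1}$. The second line is the LHY energy, known for two states from Refs.~\cite{Cappellaro,Lavoine}.

Two facts, both proved in the Supplemental Material (SM), tie $F$ to the Hamiltonian (\ref{Ham}). First, let $e_\epsilon(n)$ be the exact ground-state energy density in the thermodynamic limit. If $\gamma_0>0$ and $F$ is convex, then
\begin{equation}\label{limit}
\lim_{\epsilon\to0}e_\epsilon(\rho/\epsilon)=F(\rho).
\end{equation}
For nonconvex $F$ the limit is its convex envelope. Second, define $g_m$ as in Ref.~\cite{Petrov}, by the energy of $m$ bosons in a periodic box with all fewer-body contributions subtracted. Then
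\begin{equation}\label{gm}
g_m=\epsilon^m\left[F^{(m)}(0)+O(\sqrt\epsilon)\right],
\end{equation}
with the momentum integral in $F$ replaced by the sum appropriate to the box.

We now rewrite $F$ using the identity
\[
\ln(1+\rho y)-\rho y=-\int_0^y\frac{\rho^2x\,dx}{1+\rho x}.
\]
With $\Theta$ the step function, introduce the measure and the linear functional
\begin{align}
d\nu(x)&=\frac{x^2dx}{2}\sum_a\int_{k,\omega}\Theta(y_a-x),\label{nu}\\
{\cal R}[f]&=\int f\,d\nu-\sum_j\lambda_jf(x_j).\label{R}
\end{align}
The measure $\nu$ does not depend on the detunings. It lives on the interval $(0,X)$, where $X=\max_a2\gamma_a/\Omega_a$, and has a positive density there. Equation~(\ref{F}) becomes
\begin{equation}\label{FR}
F=\rho^2\left(\frac{\gamma_0}{2}-{\cal R}\Big[\frac1x\Big]\right)+\rho^3\,{\cal R}\Big[\frac1{1+\rho x}\Big].
\end{equation}
Thus $F^{(m)}(0)=(-1)^{m-1}m!\,{\cal R}[x^{m-3}]$ for $m\geq3$. The constants $g_3,\dots,g_{N-1}$ vanish at leading order exactly when the nodes $x_j$ and weights $\lambda_j$ integrate all polynomials of degree at most $N-4$ against $\nu$ without error.

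This is a classical problem \cite{Gautschi}. For odd $N$ it is solved by the Gauss rule, with $(N-3)/2$ nodes inside $(0,X)$. For even $N$ it is solved by the Gauss-Radau rule, with $(N-4)/2$ interior nodes and one node at $X$. In both cases all weights are positive, as Eq.~(\ref{nodes}) requires. Let $z_1,\dots,z_{N-3}$ list each interior node twice and, for even $N$, the node $X$ once. We remove the two-body term by setting $\gamma_0=2{\cal R}[1/x]$, which is positive (see SM). The quadrature remainder then gives our main result,
\begin{equation}\label{main}
F(\rho)=\rho^N\int\frac{d\nu(x)}{1+\rho x}\prod_{i=1}^{N-3}\frac{z_i-x}{1+\rho z_i}.
\end{equation}
The integrand is nonnegative, so the leading interaction is the $N$-body repulsion
\begin{equation}\label{gN}
g_N\simeq N!\,\epsilon^N\int\prod_{i=1}^{N-3}(z_i-x)\,d\nu(x)>0 .
\end{equation}

Moreover, $F''(\rho)>0$ for all $\rho>0$. Equation~(\ref{limit}) therefore applies, and the limiting gas neither collapses nor separates into phases at any density. For small enough $\epsilon$, the exact energy density follows $g_Nn^N/N!$ with any desired relative accuracy over any desired number of decades in $n$.

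The nodes can be realized in two ways. The first keeps exact translation invariance and uses $K=\lceil N/2\rceil$ states with uniform detunings. Each branch then supplies one node, $x_a=2\gamma_a/\Omega_a$. Branch 1 sits at $X$ and is detuned only for even $N$. The other $K-2$ branches supply the interior nodes. These branches also contribute to $\nu$, so the problem is self-consistent. We prove in the SM that it has a solution for every admissible $h$.

The same argument absorbs all corrections in Eq.~(\ref{gm}). In any periodic box, and for all sufficiently small $\epsilon$, there are parameters for which
\begin{equation}\label{exact}
g_2=g_3=\dots=g_{N-1}=0,\qquad g_N>0
\end{equation}
holds exactly. The constants $g_2,\dots,g_{N-1}$ can also be given arbitrary small values independently. In particular, two states are enough for a pure four-body repulsion, and three states for a pure five- or six-body one.

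With uniform detunings in Eq.~(\ref{Ham}), this number of states cannot be reduced. Label the branches so that $x_1=X$. The polynomial $(X-x)\prod_{a>1}(x-x_a)^2$ vanishes at all nodes and has a positive integral over $\nu$. Its degree is $2K-3$, so at least one of $g_3,\dots,g_{2K}$ survives at leading order.

The second realization uses only $K=2$ states for every $N$. As $q$ grows from zero, $2\gamma_1\tilde v(q)/A_1(q)$ takes every value in $(0,X]$. Each interior node can thus be supplied by one standing wave in the detuning: the wave vector sets the node and the amplitude sets the weight. This requires $\lfloor(N-3)/2\rfloor$ standing waves, plus a uniform detuning for even $N$. The waves are weak, of order $\sqrt\epsilon\,\Omega_1$.

Further harmonics make the two-state gas universal. Let $\Phi(0)=\Phi'(0)=0$, and let $\Phi''$ be continuous and positive on $[0,\infty)$ with a finite positive limit at infinity. For every $\eta>0$ there are parameters and a scale factor $\alpha>0$ such that
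\begin{equation}\label{universal}
\left|\frac{F''(\rho)}{\alpha\Phi''(\rho)}-1\right|<\eta\quad\text{for all }\rho\geq0
\end{equation}
(see SM). By Eq.~(\ref{limit}), the ground-state energy then reproduces $\alpha\Phi$ to the same relative accuracy as $\epsilon\to0$.

For two states and $b\to0$ the results are explicit. Write $\Omega=\Omega_1$ and $g=\epsilon\gamma_1$. To leading order, $g_{\uparrow\downarrow}=-g$ and $g_{\uparrow\uparrow}g_{\downarrow\downarrow}=g^2$, with the ratio $g_{\uparrow\uparrow}/g_{\downarrow\downarrow}$ set by the dressed state. This is the working point of the $^{39}$K experiment of Ref.~\cite{Lavoine}. Without detuning one has a three-body repulsion $G$, listed in Table~\ref{tab}. With $\Omega=2t$ it reproduces the leading-order results of Ref.~\cite{Petrov} in all three dimensions.

For $N=4$ and $N=5$ a single harmonic suffices. The detuning $\Delta=\sqrt\epsilon\,\delta_1$ must have mean square
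\begin{equation}\label{Delta}
\overline{\Delta^2}=\frac{G\,(\Omega+q^2/2)^3}{24g^2},
\end{equation}
with $q=0$ for $N=4$ and $q$ from Table~\ref{tab} for $N=5$. In three dimensions, for example, the point $g_2=g_3=0$ sought in Ref.~\cite{Petrov} has
\begin{equation}
g_4\simeq\frac{81\,g^4}{16\sqrt2\,\pi\,\Omega^{3/2}} .
\end{equation}

\begin{table}
\caption{Two states in the zero-range limit. The pure four- and five-body constants are $g_N=c_NG\,(2g/\Omega)^{N-3}$. The last column gives the wave vector for $N=5$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$d$&$G$&$c_4$&$c_5$&$q^2/(2\Omega)$\\ \hline
1&$3g^3/(4\sqrt2\,\Omega^{3/2})$&$17/8$&$275/256$&$17/15$\\
2&$3g^3/(4\pi\Omega)$&$11/4$&$185/192$&$11/5$\\
3&$3g^3/(4\sqrt2\,\pi\,\Omega^{1/2})$&$27/8$&$155/256$&$27/5$
\end{tabular}
\end{ruledtabular}
\end{table}

Our results have three limitations. First, they are weak-coupling results, and the engineered energy is at most of the order of the LHY term. Second, at fixed $\epsilon$ in infinite volume we obtain Eq.~(\ref{exact}) only order by order, from a power-counting argument given in the SM. Third, the proofs concern the potentials in Eq.~(\ref{Ham}), and their application to real atoms involves the usual replacement of Born couplings by scattering lengths. In three dimensions recombination then adds an imaginary part to $g_3$, smaller than $G$ by a factor of order $g\sqrt\Omega$ \cite{Petrov}. Up to $N$-dependent factors, the useful density window is $g\sqrt\Omega\ll(gn/\Omega)^{N-3}\ll1$.

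Several questions remain. It would be useful to follow the solutions of Eq.~(\ref{exact}) to strong coupling, especially in low dimensions. Interactions that mix different branches offer of order $K^2$ parameters and may reach higher $N$ with uniform fields. Finally, applications to Read-Rezayi states require control of the momentum dependence of the lower-order amplitudes, which we have cancelled only at threshold.

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\vspace{1cm}
\centerline{\underline{\bf SUPPLEMENTAL MATERIAL}}

\section{Few-body coupling constants}

In this section we derive Eq.~(\ref{gm}). The three-body chain and ring below are the processes identified in Refs.~\cite{Pricoupenko,Tiengo}.

Let $E_m$ be the ground-state energy of $m$ particles in a periodic cube of volume $V$, with all ${\bf q}_j$ on the reciprocal lattice. The coupling constants are defined recursively by
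\begin{equation}
E_m=\sum_{l=1}^m\binom ml\frac{g_l}{V^{l-1}} .
\end{equation}
At $\epsilon=0$ the ground state is nondegenerate and gapped, even for distinguishable particles, and the perturbation is bounded. For small $\epsilon$ the ground state therefore remains symmetric, and $E_m$ is analytic in $\sqrt\epsilon$ and in the other couplings.

Each term of the perturbation series is a graph on labeled particles, with an edge for every pair interaction and a mark for every detuning. Its value is the time-integrated cumulant of these operators in imaginary time, with sign $(-1)^{l-1}$ for $l$ operators. Disconnected graphs vanish. Hence $g_m/V^{m-1}$ is the sum over connected graphs that involve all $m$ particles.

Call a mark, or the end of an edge, a leg. A particle whose only leg carries $s_a$ gives zero by Eq.~(\ref{sa}). If its only leg belongs to a $\gamma_0$ edge, averaging over this particle turns the edge into a constant. The cumulant then vanishes unless that edge is the whole graph, in which case it contributes $\epsilon^2\gamma_0$ to $g_2$.

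In every other graph each particle has at least two legs. A leg costs $\sqrt\epsilon$, or $\epsilon$ on a $\gamma_0$ edge, so $g_m=O(\epsilon^m)$. The order $\epsilon^m$ is reached only with exactly two legs per particle and no $\gamma_0$ edge. Such a connected graph is either a ring or a chain with a mark at each end.

By Eq.~(\ref{sa}), a particle with legs $s_ae^{i{\bf k}\cdot{\bf r}}$ and $s_{a'}e^{-i{\bf k}\cdot{\bf r}}$ separated by a time $\tau$ contributes $\delta_{aa'}e^{-A_a(k)|\tau|}$. The Fourier transform in time is $2A_a/(\omega^2+A_a^2)$. Each edge contributes $\epsilon\gamma_a\tilde v(k)/V$. A single branch, momentum, and frequency thus run through the whole graph. In a chain, $\omega=0$ and ${\bf k}=\pm{\bf q}_j$.

There are $(m-1)!/2$ rings and $m!/2$ chains; for $m=2$ the factor $1/2$ is the symmetry factor of the double edge. They give
\begin{align}
g_m^{\rm ring}&=(-1)^{m-1}\frac{(m-1)!}{2}\,\epsilon^m\sum_a\int_{k,\omega}y_a^m,\label{ring}\\
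g_m^{\rm chain}&=(-1)^m\,m!\,\epsilon^m\sum_j\frac{D_j}{A_j}\,x_j^{m-1},
\end{align}
where $\int d^dk/(2\pi)^d$ stands for $V^{-1}\sum_{\bf k}$. These are the Taylor coefficients of Eq.~(\ref{F}), which proves Eq.~(\ref{gm}). At fixed $V$ the remainder is continuous and uniformly $O(\sqrt\epsilon)$ on compact sets of parameters.

\section{Cancellation of the lower-order forces}

In this section we prove Eqs.~(\ref{main}) and (\ref{exact}).

We use the following standard result \cite{Gautschi}. Let $\nu$ be a finite measure with positive density on $(0,X)$. Take the orthogonal polynomial of degree $\lfloor(N-3)/2\rfloor$ for $d\nu$ if $N$ is odd, and for $(X-x)d\nu$ if $N$ is even. Its zeros are simple and lie in $(0,X)$. Together with $X$ for even $N$, they are the nodes of a quadrature rule with positive weights that is exact up to degree $N-4$. The nodes and weights are continuous functions of the moments of order $0,\dots,N-4$. For $N=3$ the rule is empty.

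Subtract from $f$ its Hermite interpolating polynomial at $z_1,\dots,z_{N-3}$, which ${\cal R}$ annihilates. The difference vanishes at the nodes, so
\begin{equation}\label{remainder}
{\cal R}[f]=\int f[z_1,\dots,z_{N-3},x]\prod_i(x-z_i)\,d\nu(x),
\end{equation}
where $f[\dots]$ is the divided difference. For $f=1/(1+\rho x)$ it equals
\[
\frac{(-\rho)^{N-3}}{(1+\rho x)\prod_i(1+\rho z_i)},
\]
and Eq.~(\ref{FR}) gives Eq.~(\ref{main}). This is the familiar error formula for a Pad\'e-type approximant to a Stieltjes function.

Since $\prod_i(z_i-x)\geq0$ on $(0,X)$, Eq.~(\ref{remainder}) also shows that ${\cal R}[f]>0$ whenever $(-1)^{N-3}f^{(N-3)}>0$. The function $1/x$ has this property, and $\int d\nu/x=\frac14\sum_a\int_{k,\omega}y_a^2$ is finite. Hence $\gamma_0>0$. Likewise,
\begin{equation}
F'''(\rho)=6\,{\cal R}\left[(1+\rho x)^{-4}\right]>0\qquad(\rho>0).
\end{equation}
Together with $F''(0)=0$ this gives $F''>0$ for $\rho>0$. The two-state construction is now complete, because there $\nu$ is fixed before the harmonics are chosen.

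For uniform detunings, fix $h$ and $\gamma_1>0$, and put $X=2\gamma_1/\Omega_1$. Consider the compact convex set ${\cal P}$ of parameters
\[
x_2,\dots,x_{K-1}\in[0,X],\qquad \delta_1,\dots,\delta_{K-1},\gamma_0\in[0,C],
\]
where $\gamma_a=\Omega_ax_a/2$. We define a map on ${\cal P}$ as follows. Given a point, form $\nu$ and its quadrature rule. Take the ordered interior nodes as the new $x_2,\dots,x_{K-1}$. Take $\delta_a=\sqrt{\lambda_a\Omega_a}/x_a$ as the new detunings, with $\delta_1=0$ for odd $N$. Take $2\int d\nu/x-2\sum_j\lambda_j/x_j$ as the new $\gamma_0$.

The moments $\int x^ld\nu=\sum_a\int_{k,\omega}y_a^{l+3}/(2l+6)$ are continuous in the $x_a$, and branch 1 keeps the density of $\nu$ positive on $(0,X)$. The map is therefore continuous. Its output depends only on the $x_a$. By compactness, the interior nodes stay away from $0$, from $X$, and from each other, and the weights and $\gamma_0$ stay bounded and away from zero. For large $C$ the map sends ${\cal P}$ into itself, and Brouwer's theorem gives a fixed point. At that point Eq.~(\ref{main}) holds.

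The same construction works in a box, where the ${\bf k}=0$ term ensures a positive density of $\nu$. To obtain Eq.~(\ref{exact}), write $g_m/\epsilon^m=F^{(m)}(0)+r_m$. The $r_m$ are continuous and uniformly $O(\sqrt\epsilon)$ on ${\cal P}$. Modify the map by building the rule from the moments
\begin{equation}\label{shifted}
\int x^{m-3}d\nu+(-1)^{m-1}\frac{r_m}{m!},\qquad 3\leq m<N,
\end{equation}
and by subtracting $r_2$ from the new $\gamma_0$. By the uniform bounds above, for small $\epsilon$ this is still a continuous map of ${\cal P}$ into itself. At its fixed point, $g_2=\dots=g_{N-1}=0$ exactly.

At this point ${\cal R}[\prod_i(z_i-x)]=\int\prod_i(z_i-x)d\nu$ is bounded below by a positive constant, while ${\cal R}[x^l]=O(\sqrt\epsilon)$ for $l<N-3$. Hence $g_N>0$, with the leading value (\ref{gN}). Subtracting small constants from the $r_m$ prescribes arbitrary small values of $g_m/\epsilon^m$ for $m<N$.

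\section{Ground-state energy}

In this section we prove Eq.~(\ref{limit}). We use the excitation Fock space of Ref.~\cite{LNSS} and mirror images as in Ref.~\cite{Haberberger}.

Take periodic cubes whose sides are powers of two, and round the ${\bf q}_j$ to the reciprocal lattice. Let $e_\epsilon(n)$ be any limit point, as $V\to\infty$, of the minimum of $\langle H\rangle/V$ over states of mean density $n$. Let $\psi_a$ be the field of branch $a$, and let $Y_a(f)=\int f(\psi_a+\psi_a^\dagger)$ for real $f$. We write $u_{\bf R}({\bf r})=u({\bf r}-{\bf R})$.

For a cube $\Lambda$ and a subset $\Lambda'\subset\Lambda$, define the quadratic Hamiltonians
\begin{align}\label{quad}
{\cal H}_a={}&\int_\Lambda\psi_a^\dagger\Big(\Omega_a-\frac{\nabla^2}{2}\Big)\psi_a-\sqrt\rho\,Y_a(\delta_a)\nonumber\\
&+\frac{\gamma_a\rho}{2}\Big[\int_{\Lambda'}Y_a(u_{\bf R})^2d{\bf R}-v(0)|\Lambda|\Big].
\end{align}
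When $\Lambda'=\Lambda$ is the whole periodic cube, they are diagonalized by a shift and a Bogoliubov transformation. Their ground-state energy per volume, plus $\kappa\rho+\gamma_0\rho^2/2$, tends to $F(\rho)$ as $V\to\infty$.

\subsection{Upper bound}

Put each branch $a\geq1$ in the ground state of ${\cal H}_a$. The mean fields $\langle\psi_a\rangle$ are bounded. The normal and anomalous correlators are also bounded uniformly in $V$, since their Fourier transforms are at most a constant times $\tilde v(k)$. Put branch 0 in a uniform coherent state of density $n_0=\rho/\epsilon-O(1)$, chosen so that the total density is $\rho/\epsilon$.

In the normal-ordered Hamiltonian, $\psi_0$ is replaced by $\sqrt{n_0}$, and Eq.~(\ref{sa}) gives
\[
\sqrt\epsilon\,\psi^\dagger s_a\psi=\sqrt{\epsilon n_0}\,(\psi_a+\psi_a^\dagger)+\sqrt\epsilon\,(\dots).
\]
The omitted terms are bilinear in the gapped fields. All contributions beyond $\sum_a{\cal H}_a+(\kappa\rho+\gamma_0\rho^2/2)V$ thus carry a factor $\sqrt\epsilon$, and by Wick's theorem their expectation values per volume are bounded. Hence $e_\epsilon(\rho/\epsilon)\leq F(\rho)+O(\sqrt\epsilon)$. Mixing two such states gives the same bound with the convex envelope of $F$.

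\subsection{Localization}

Fix a real $\mu$. Below, $C$ denotes constants that may depend on $\mu$ but not on $\epsilon$ or on the length $L$ introduced next. With $S_a({\bf R})=\sum_iu_{\bf R}({\bf r}_i)s_{a,i}$ we have
\begin{equation}\label{squares}
\sum_{i<j}v({\bf r}_i-{\bf r}_j)s_{a,i}s_{a,j}=\frac12\int S_a^2\,d{\bf R}-\frac{v(0)}{2}\sum_is_{a,i}^2 .
\end{equation}

Divide space into cubes $\Lambda$ whose side $L$ is a large power of two, and impose Neumann conditions. In Eq.~(\ref{squares}) keep only ${\bf R}\in\Lambda'$, the set of points farther than $b$ from the boundary of their cube. Drop the $\gamma_0$ interaction between different cubes. Each step lowers the energy, and the cubes decouple. If $H_\Lambda$ is the resulting Hamiltonian of $m$ particles in one cube, then
\begin{equation}\label{cubes}
\frac{\langle H\rangle}{V}-\mu\epsilon n\geq L^{-d}\min_{\Lambda,m}\,\inf{\rm spec}\,(H_\Lambda-\mu\epsilon m).
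\end{equation}

Let ${\cal K}=\sum_i(p_i^2/2+h_i)$. Because $h$ is gapped and $\langle0|s_a|0\rangle=0$, we have $h/2-\sqrt\epsilon\sum_a\delta_as_a\geq-C\epsilon$ at every point. Subdividing $\Lambda$ into cells within which $v\geq v(0)/2$ gives $\sum_{i<j}v\geq m^2/(CL^d)-Cm$. Therefore
\begin{equation}\label{apriori}
H_\Lambda-\mu\epsilon m\geq\frac{\cal K}{2}+\frac{(\epsilon m)^2}{CL^d}-C\epsilon m .
\end{equation}
The minimum in Eq.~(\ref{cubes}) is nonpositive, since $m=0$ is allowed. Its minimizers thus satisfy $\epsilon m/L^d\leq C$ and $\langle{\cal K}\rangle\leq CL^d$.

\subsection{Weak-coupling limit in one cube}

Keep $L$ fixed and take minimizers $\Psi_\epsilon$ along a sequence $\epsilon\to0$, with $V$ chosen large enough for each $\epsilon$. After passing to a subsequence, $\epsilon m/L^d\to\rho'$, and the detunings in the cube converge uniformly to sums of harmonics with wave vectors ${\bf q}_j$ and some phases. If $\rho'=0$, Eq.~(\ref{apriori}) bounds the limiting energy below by $0=F(0)$. Assume $\rho'>0$.

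Label states by the occupations of all modes except the uniform mode $\phi_0$ of branch 0, and let ${\cal N}$ be the number of these excitations. Only finitely many occupation states have ${\cal K}$ below any given value. The bound on $\langle{\cal K}\rangle$ therefore gives a further subsequence along which $\Psi_\epsilon\to\Psi$ in norm, with $\langle{\cal N}\rangle$ bounded.

For bounded real $f$, Eq.~(\ref{sa}) gives
\begin{align}\label{linear}
\sqrt\epsilon\sum_if({\bf r}_i)s_{a,i}={}&\Big[\sqrt{\epsilon(m-{\cal N})/L^d}\int f\psi_a+{\rm H.c.}\Big]\nonumber\\
&+\sqrt\epsilon\,W,
\end{align}
where $W$ conserves ${\cal N}$ and $\pm W\leq C\|f\|_\infty{\cal N}$. On vectors with finitely many excitations, this operator converges to $\sqrt{\rho'}\,Y_a(f)$. We now treat the terms of $H_\Lambda$ in turn.

(i) The expectation value of the detuning term converges to that of $-\sqrt{\rho'}\sum_aY_a(\delta_a)$. Indeed, $\sqrt{\epsilon(m-{\cal N})/L^d}\,\Psi_\epsilon$ converges in norm. The vector $\int f\psi_a\Psi_\epsilon$ is bounded and converges weakly. Finally, $\sqrt\epsilon\langle{\cal N}\rangle\to0$.

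(ii) For any $\Psi'$ with finitely many excitations,
\[
\|\sqrt\epsilon\,S_a\Psi_\epsilon\|^2\geq2\,{\rm Re}\langle\sqrt\epsilon\,S_a\Psi'|\Psi_\epsilon\rangle-\|\Psi'\|^2 .
\]
Taking the limit and optimizing over $\Psi'$ gives
\[
\liminf\epsilon\langle S_a({\bf R})^2\rangle\geq\rho'\|Y_a(u_{\bf R})\Psi\|^2 .
\]
Fatou's lemma allows us to integrate this over ${\bf R}$. It also gives $\liminf\langle{\cal K}\rangle\geq\langle\Psi|{\cal K}|\Psi\rangle$.

(iii) Since $\langle{\cal N}\rangle/m\to0$ and $\langle0|s_a^2|0\rangle=1$, the last term of Eq.~(\ref{squares}) contributes $-\gamma_a\rho'v(0)L^d/2$. For the same reason the $\gamma_0$ term tends to $\frac12\gamma_0\rho'^2\int_\Lambda\int_\Lambda v\geq\frac12\gamma_0\rho'^2L^d-CL^{d-1}$.

Discarding the nonnegative kinetic energy of branch 0, we conclude that
\begin{align}\label{liminf}
\liminf\langle H_\Lambda\rangle\geq{}&\sum_a\inf{\rm spec}\,{\cal H}_a-CL^{d-1}\nonumber\\
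&+\Big(\kappa\rho'+\frac{\gamma_0\rho'^2}{2}\Big)L^d ,
\end{align}
with ${\cal H}_a$ taken at $\rho'$ and with Neumann conditions.

\subsection{Boundary terms}

It remains to compare ${\cal H}_a$ with its bulk version. Drop the index $a$, and set $c=\gamma\rho'$, $\beta=\sqrt{\rho'}\delta$, $A=\Omega-\nabla^2/2$, and $B=\int_{\Lambda'}|u_{\bf R}\rangle\langle u_{\bf R}|\,d{\bf R}$. The ground-state energy of the oscillators (\ref{quad}) is
\begin{equation}
Z(B)-\frac c2v(0)L^d+\min_fJ(f),
\end{equation}
where, with $P_\omega=A/(\omega^2+A^2)$,
\begin{align}
Z(B)&=\int\frac{d\omega}{4\pi}\,{\rm Tr}\ln\left(1+2cP_\omega^{1/2}BP_\omega^{1/2}\right),\\
J(f)&=\int_\Lambda\Big(\frac{|\nabla f|^2}{2}+\Omega f^2-2\beta f\Big)+2c\int_{\Lambda'}(u*f)^2 .
\end{align}

Define $\bar B$ like $B$, but add to $u_{\bf R}$ its mirror images in the walls and integrate over all ${\bf R}\in\Lambda$. Then $\bar B\geq B$ and ${\rm Tr}(\bar B-B)\leq CL^{d-1}$. The operator $\bar B$ is diagonal on the Neumann cosines, with eigenvalues $\tilde v(k)$. For nonnegative operators,
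\[
{\rm Tr}\ln(1+T+T')\leq{\rm Tr}\ln(1+T)+{\rm Tr}\,T' .
\]
Together with $\int P_\omega d\omega=\pi$, this gives
\[
Z(B)\geq Z(\bar B)-\frac c2{\rm Tr}(\bar B-B).
\]
Now $Z(\bar B)/L^d$ is a Riemann sum for $\frac12\int_{k,\omega}\ln(1+\rho'y)$, which converges uniformly for $\rho'\leq C$. Also $cv(0)/2=\frac12\int_{k,\omega}\rho'y$. These terms reproduce the second line of Eq.~(\ref{F}).

To bound $J$, let $f_*$ be the sum of harmonics that solves $Af_*+2c\,v*f_*=\beta$ in all space, and write $f=f_*+\zeta$. After integration by parts, the part of $J$ linear in $\zeta$ is
\[
\int_{\partial\Lambda}\zeta\,\partial_nf_*-4c\int_\Lambda\zeta({\bf r})\int_{{\bf R}\notin\Lambda'}u_{\bf R}({\bf r})\,(u*f_*)({\bf R}).
\]
The second term involves only a boundary layer of width $2b$. By the Cauchy-Schwarz and trace inequalities, the whole expression is at most $CL^{(d-1)/2}\|\zeta\|_{H^1}$ in magnitude. The quadratic part is at least $\|\zeta\|_{H^1}^2/C$. Therefore $\min J\geq J(f_*)-CL^{d-1}$, and averaging the harmonics gives
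\[
J(f_*)=-L^d\sum_j\frac{\rho'D_j}{A_j(1+\rho'x_j)}+O(L^{d-1}),
\]
where $j$ runs over the harmonics of this branch. Summed over the branches and combined with $\kappa\rho'$, this is the sum in the first line of Eq.~(\ref{F}).

The right side of Eq.~(\ref{liminf}) is thus at least $L^d[F(\rho')-o(1)]$, where $o(1)\to0$ as $L\to\infty$, uniformly in $\rho'\leq C$ and in the phases. Equation~(\ref{cubes}) now gives
\begin{equation}
\liminf_{\epsilon\to0}e_\epsilon(\rho/\epsilon)\geq\mu\rho+\inf_{\rho'\geq0}\left[F(\rho')-\mu\rho'\right].
\end{equation}
The supremum of the right side over $\mu$ is the convex envelope of $F$. This matches the upper bound and completes the proof.

\section{Prescribed equation of state}

In this section we prove Eq.~(\ref{universal}). Differentiating Eq.~(\ref{FR}) gives
\begin{equation}
F''(\rho)=\gamma_0+2\int\frac{dw(x)-d\nu(x)/x}{(1+\rho x)^3},
\end{equation}
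where $w$ consists of point masses $\lambda_j/x_j$ at the $x_j$. With two states, $w$ can be any finite positive combination of point masses in $(0,X)$.

Let $I=[X/3,2X/3]$. We first show that the functions $\int_I\varphi(x)(1+\rho x)^{-3}dx$, with $\varphi$ continuous, are uniformly dense among continuous functions of $\rho\geq0$ that vanish at infinity. Otherwise, by the Hahn-Banach theorem, a nonzero finite signed measure $\tau$ would satisfy $\int(1+\rho x)^{-3}d\tau(\rho)=0$ on $I$. By analyticity this would hold for all $x>0$. But
\[
\int\frac{x^3d\tau(\rho)}{(1+\rho x)^3}=\frac12\int_0^\infty dt\,t^2e^{-t/x}\int e^{-t\rho}d\tau(\rho),
\]
and uniqueness of the Laplace transform, used twice, gives $\tau=0$.

Choose $\varphi$ so that its transform approximates $\Phi''-\Phi''(\infty)$ within $\frac\eta3\inf\Phi''$. The density of $d\nu/x$ is bounded below on $I$. For small $\alpha>0$, the finite measure $d\nu/x+\frac\alpha2\varphi\,dx$ is therefore positive.

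Approximate this measure by point masses and take these as $w$. The approximation can be made uniform in $\rho$, because $(1+\rho x)^{-3}$ is bounded by 1 and equicontinuous in $x$ away from $x=0$, while the mass near $x=0$ is small. Make the resulting error in $F''$ smaller than $\frac{\alpha\eta}{3}\inf\Phi''$, and set $\gamma_0=\alpha\Phi''(\infty)>0$. Equation~(\ref{universal}) follows.

\section{Zero-range limit}

In this section we derive Table~\ref{tab}. For two states, $\tilde v\to1$, $d\leq3$, and $m\geq3$, the integrals in Eq.~(\ref{ring}) converge and give
\begin{equation}
g_m^{\rm ring}=(-1)^{m-1}\frac{\Gamma(m-\frac12)\Gamma(m-1-\frac d2)}{4\sqrt\pi\,(2\pi)^{d/2}\,\Gamma(m-1)}\frac{(2g)^m}{\Omega^{m-1-d/2}} .
\end{equation}
Only $\gamma_0$ diverges with $1/b$, for $d=2,3$, which is the usual two-body renormalization.

We have $G=g_3^{\rm ring}=6\epsilon^3\int d\nu$. In the notation of Ref.~\cite{Petrov}, $\xi=g/(4\sqrt t)$, $g/(4\pi)$, and $g\sqrt t/(2\pi)$ for $d=1,2,3$. Then $G=12\xi^3$, $24\pi^2\xi^3/t$, and $3\pi^2\xi^3/t^2$, in agreement with that work.

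The normalized moments $M_l=\int(x/X)^ld\nu/\int d\nu$ follow from ratios of the $g_m^{\rm ring}$:
\begin{equation}
M_1=\frac{5(4-d)}{32},\qquad M_2=\frac{7(6-d)}{30}\,M_1 .
\end{equation}
For $N=4$ the single node is $X$, and Eq.~(\ref{gN}) gives $c_4=4(1-M_1)$. For $N=5$ it is $M_1X$, so that $q^2/(2\Omega)=1/M_1-1$ and $c_5=20(M_2-M_1^2)$. In both cases the weight is $\int d\nu$, and Eq.~(\ref{nodes}) gives Eq.~(\ref{Delta}).

\section{Higher orders in infinite volume}

In this section we discuss Eq.~(\ref{exact}) in infinite volume. The bound on $\epsilon$ obtained above depends on $V$. The argument that follows is perturbative and says nothing about convergence. None of the preceding results relies on it.

Take uniform detunings. Add to $H$ auxiliary short-range $m$-body potentials, $m<N$, acting in the lowest branch. Fix their strengths order by order in $\sqrt\epsilon$ by requiring $g_m=0$. Infrared divergences can arise only from lines of the lowest branch with momenta of order $Q\to0$ and frequencies of order $Q^2$. We contract all other lines into vertices and count powers of $Q$ \cite{Weinberg}.

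A vertex with fewer than $N$ incoming particles vanishes at zero momenta by construction, and by parity it is $O(Q^2)$. Suppose the contracted graph has $\ell$ loops and $p$ vertices, of which $p_0$ have at least $N$ incoming particles. It has $\ell+p-1$ internal lines and scales at most as
\begin{equation}
Q^{(d+2)\ell-2(\ell+p-1)+2(p-p_0)}=Q^{d\ell+2-2p_0}.
\end{equation}
For an amplitude with at most $N$ particles, counting the incoming lines gives $\ell\geq(p_0-1)(N-1)$. The exponent is therefore positive for all $\ell\geq1$, provided $d(N-1)>2$. The only excluded case, $N=3$ and $d=1$, is the logarithmic one treated in Ref.~\cite{Petrov}.

The auxiliary strengths and $g_N$ are thus finite at every order and continuous in the parameters. The strengths begin with $-\epsilon^mF^{(m)}(0)$. The fixed-point argument based on Eq.~(\ref{shifted}) then sets them to zero through any given order, which removes the auxiliary potentials and leaves $g_N>0$.

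\begin{thebibliography}{99}
\bibitem{Chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. {\bf 82}, 1225 (2010).
\bibitem{Bulgac} A. Bulgac, Phys. Rev. Lett. {\bf 89}, 050402 (2002).
\bibitem{Greiter} M. Greiter, X.-G. Wen, and F. Wilczek, Phys. Rev. Lett. {\bf 66}, 3205 (1991).
\bibitem{ReadRezayi} N. Read and E. Rezayi, Phys. Rev. B {\bf 59}, 8084 (1999).
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. {\bf 112}, 103201 (2014); arXiv:1312.1551.
\bibitem{PetrovLattice} D. S. Petrov, Phys. Rev. A {\bf 90}, 021601(R) (2014).
\bibitem{Luo} C. Luo {\it et al.}, Science {\bf 390}, 925 (2025).
\bibitem{Cappellaro} A. Cappellaro, T. Macr\`i, G. F. Bertacco, and L. Salasnich, Sci. Rep. {\bf 7}, 13358 (2017).
\bibitem{Lavoine} L. Lavoine, A. Hammond, A. Recati, D. S. Petrov, and T. Bourdel, Phys. Rev. Lett. {\bf 127}, 203402 (2021).
\bibitem{Hammond} A. Hammond, L. Lavoine, and T. Bourdel, Phys. Rev. Lett. {\bf 128}, 083401 (2022).
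\bibitem{Eid} R. Eid, S. Tiengo, M. L\'evy, and T. Bourdel, arXiv:2507.21849.
\bibitem{Pricoupenko} A. Pricoupenko and D. S. Petrov, arXiv:2012.10429.
\bibitem{Tiengo} S. Tiengo, R. Eid, and T. Bourdel, arXiv:2503.21270.
\bibitem{Gu} Q. Gu and X. Cui, arXiv:2209.10019.
\bibitem{He} L. He, H. Li, W. Yi, and Z.-Q. Yu, arXiv:2209.13559.
\bibitem{Gautschi} W. Gautschi, {\it Orthogonal Polynomials: Computation and Approximation} (Oxford University Press, Oxford, 2004), Chap.~1.
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. {\bf 68}, 413 (2015).
\bibitem{Haberberger} F. Haberberger, C. Hainzl, P. T. Nam, R. Seiringer, and A. Triay, arXiv:2304.02405.
\bibitem{Weinberg} S. Weinberg, Physica A {\bf 96}, 327 (1979).
\end{thebibliography}

\end{document}
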